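\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Center of mass approach to closed billiard trajectories]{Center of mass approach to closed billiard trajectories in asymmetric norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Akopyan, Balitskiy, Karasev, and Sharipova: a closed billiard trajectory in a convex body $K\subset\mathbb R^n$ has length at least $2+2/n$ in the possibly asymmetric norm with unit ball $K$, and this is sharp. The proof uses only Helly's theorem and the triangle inequality, applied at a suitably weighted mean of the vertices.
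\end{abstract}

\maketitle

\section{Introduction}

In this note a convex body $K\subset\mathbb R^n$, with the origin in its interior, serves both as a billiard table and as the unit ball of a possibly asymmetric norm. We are interested in the least length $\xi_{K^\circ}(K)$ of a closed billiard trajectory.

Shiri Artstein-Avidan and Yaron Ostrover~\cite{aao} identified this number with a symplectic capacity of $K\times K^\circ$. For origin-symmetric $K$ it equals $4$, which links the conjectures of Viterbo and Mahler~\cite{aaok}; see~\cite{bmp} for a recent account of the subject. For arbitrary $K$, Arseniy Akopyan, Alexey Balitskiy, Roman Karasev, and Anastasia Sharipova~\cite[Theorem~4.1]{abks} found the sharp estimate
\begin{equation}
\label{equation:main}
\xi_{K^\circ}(K)\ge 2+2/n,
\end{equation}
later applied in~\cite{ak} to capacities of general convex bodies. Their proof is the only one we know of. After passing to $n+1$ vertices by Helly's theorem, it replaces $K$ by a simplex and inflates the simplex until the polygonal line is inscribed in it, treating degenerations by induction on the dimension. It then determines which facet contains which vertex, shows that the inscribed line is unique, and verifies a guessed formula for it in barycentric coordinates.

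We keep the use of Helly's theorem and replace all the later steps by one observation. \emph{Put at every vertex a mass equal to the length of the edge arriving there. Then the center of mass is close to all the vertices.} This is Lemma~\ref{lemma:center}. It holds for every closed polygonal line and every $K$, so neither has to be brought into a special position.

Several ingredients are borrowed. The reduction by Helly's theorem goes back to Klee~\cite{klee} and was applied to closed curves and billiards in~\cite{bc,bb}. Combining it with the unweighted centroid of $n+1$ points is a standard proof of the inequality of Bohnenblust and Leichtweiss~\cite{boh,lei} between circumradius and diameter. For symmetric norms, averaging over a curve is a known way to find the center of a covering ball, see~\cite{ber}. Finally, the extremal example and the quadratic form that we estimate both appear in~\cite{abks}; Remark~\ref{remark:comparison} explains the relation.

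Section~\ref{section:definitions} recalls the definitions, and Section~\ref{section:proof} contains the whole proof of~\eqref{equation:main} and of its sharpness. Section~\ref{section:complements} adds two complements that the proof does not need.

\section{Billiards and covering by homothets}
\label{section:definitions}

Let $V$ be a real vector space of dimension $n\ge1$, and let $K\subset V$ be a convex body with $0\in\inte K$. Put
\[
\|x\|=\min\{r\ge 0 : x\in rK\};
\]
this is $\|x\|_{K^\circ}$ in the notation of~\cite{abks}. It is positively homogeneous and satisfies the triangle inequality, but $\|-x\|$ may differ from $\|x\|$. A closed polygonal line $P=(q_1,\ldots,q_m)$, indexed modulo $m$, has length
\[
\ell(P)=\sum_{i=1}^m\|q_i-q_{i-1}\|.
\]
Denote by $\mathcal P(K)$ the set of closed polygonal lines, with any number of vertices, that lie in no homothet $\alpha K+c$ with $0<\alpha<1$ and $c\in V$. As in~\cite{abks}, for an arbitrary convex body we define
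\[
\xi_{K^\circ}(K)=\inf_{P\in\mathcal P(K)}\ell(P).
\]

For completeness we recall, following~\cite{bb,abks}, why a lower bound on this number applies to billiard trajectories in the usual sense. Let $K$ be smooth, and let $\nu(x)\in V^*$ be the differential of the norm at $x\ne0$. Then $\langle\nu(x),y\rangle\le\|y\|$ for all $y$, with equality for $y=x$. A closed billiard trajectory has its vertices on $\partial K$ and obeys the reflection rule
\begin{equation}
\label{equation:reflection}
\nu(q_i-q_{i-1})-\nu(q_{i+1}-q_i)=\lambda_i\nu(q_i),\qquad\lambda_i>0.
\end{equation}
Summing gives $\sum_i\lambda_i\nu(q_i)=0$. So if the trajectory lies in $\alpha K+c$, then
\[
\sum_i\lambda_i=\sum_i\lambda_i\langle\nu(q_i),q_i-c\rangle\le\alpha\sum_i\lambda_i,
\]
and $\alpha\ge1$. Thus every closed billiard trajectory belongs to $\mathcal P(K)$. We will not use the harder fact from~\cite[Theorem~2.1]{abks} that, for smooth $K$ and $K^\circ$, the infimum is attained at a billiard trajectory.

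The only result we quote is Helly's theorem~\cite{helly}: \emph{a finite family of convex sets in $V$ has a common point, provided that every subfamily of at most $n+1$ sets has one.}

\section{Derivation of the estimate and of its sharpness}
\label{section:proof}

\begin{lemma}
\label{lemma:center}
A closed polygonal line with $m$ vertices and length $\ell$ lies in a translate of $\frac{m-1}{2m}\,\ell K$.
\end{lemma}

\begin{proof}
We may assume $\ell>0$. Let $q_1,\ldots,q_m$ be the vertices, and put
\[
t_i=\|q_i-q_{i-1}\|,\qquad c=\frac1\ell\sum_{i=1}^m t_iq_i.
\]
Walking along the line from $q_i$ to $q_m$ gives $\|q_m-q_i\|\le\sum_{j>i}t_j$. Since $\sum_i t_i=\ell$, and hence $\sum_i t_i^2\ge\ell^2/m$, we obtain
\begin{equation}
\label{equation:key}
\ell\,\|q_m-c\|=\Bigl\|\sum_i t_i(q_m-q_i)\Bigr\|
\le\sum_{i<j}t_it_j
=\frac{\ell^2-\sum_i t_i^2}{2}
\le\frac{m-1}{2m}\,\ell^2.
\end{equation}
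A cyclic renumbering of the vertices does not change $c$, so the same bound holds for every vertex in place of $q_m$.
\end{proof}

\begin{theorem}[Akopyan, Balitskiy, Karasev, Sharipova, 2014]
\label{theorem:main}
Every $n$-dimensional convex body $K$ with $0\in\inte K$ satisfies
\[
\xi_{K^\circ}(K)\ge 2+2/n.
\]
Equality holds for a simplex with centroid at the origin.
\end{theorem}

\begin{proof}
Take $P=(q_1,\ldots,q_m)\in\mathcal P(K)$ and put $r=\frac{n}{2n+2}\,\ell(P)$. Any $k\le n+1$ vertices of $P$, in their cyclic order, form a closed polygonal line of length at most $\ell(P)$. As $\frac{k-1}{2k}\le\frac n{2n+2}$, Lemma~\ref{lemma:center} puts them in a translate of $rK$. In other words, the corresponding $k$ sets $q_i-rK$ have a common point. By Helly's theorem all the sets $q_i-rK$ have a common point $c$, that is, $P\subset rK+c$. Hence $r\ge1$, which means $\ell(P)\ge2+2/n$.

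For the equality, represent the simplex with centroid at the origin as
\[
S=\{x\in V:\ x_0,\ldots,x_n\le1\},\qquad V=\{x\in\mathbb R^{n+1}:\ x_0+\dots+x_n=0\}.
\]
Its norm is $\|x\|=\max_j x_j$. Let $\sigma(x_0,\ldots,x_n)=(x_n,x_0,\ldots,x_{n-1})$ and
\[
q=\Bigl(1,\ 1-\frac2n,\ 1-\frac4n,\ \ldots,\ -1\Bigr)\in V.
\]
Since $\sigma q-q=(-2,\frac2n,\ldots,\frac2n)$, each of the $n+1$ edges of the closed line $(q,\sigma q,\ldots,\sigma^nq)$ has length $2/n$, for a total of $2+2/n$. The $i$th coordinate of $\sigma^iq$ is $1$. So if the line lies in $\alpha S+c$ with $c\in V$, then $1\le\alpha+c_i$ for all $i$, and summing over $i$ gives $\alpha\ge1$. Thus the line belongs to $\mathcal P(S)$.
\end{proof}

\begin{remark}
\label{remark:comparison}
In Lemma~\ref{lemma:center}, write $q_j-q_{j-1}=t_jv_j$ with $v_j\in\partial K$. Behind~\eqref{equation:key} is the identity
\begin{equation}
\label{equation:identity}
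q_m-c=\frac1\ell\sum_{i<j}t_it_jv_j.
\end{equation}
For the inscribed trajectory in a simplex constructed in~\cite{abks}, the point $c$ is the origin, and~\eqref{equation:identity} becomes the formula guessed there. The geometric reductions can be skipped because, with our choice of $c$, this formula holds for every closed polygonal line.
\end{remark}

\section{The equality case and smooth bodies}
\label{section:complements}

\subsection{The equality case}

The same argument shows that there are no other extremal bodies.

\begin{theorem}
\label{theorem:equality}
If some $P\in\mathcal P(K)$ has length $2+2/n$, then $K$ is a simplex with centroid at the origin.
\end{theorem}

\begin{proof}
The condition $P\in\mathcal P(K)$ says that the sets $q_i-\inte K$ have no common point. By Helly's theorem we can keep this condition and pass to $m\le n+1$ vertices, without increasing the length. Some vertex has $\|q_i-c\|\ge1$, so~\eqref{equation:key} forces $m=n+1$ and $t_1=\dots=t_m=2/n$. Translate $P$ so that $c=0$; then $P\subset K$ by~\eqref{equation:key}.

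The vectors $v_j$ of Remark~\ref{remark:comparison} sum to zero, and their span $W$ contains $P$. If $W\ne V$, then $P\in\mathcal P(K\cap W)$ would contradict Theorem~\ref{theorem:main} in $W$. So $L=\conv\{v_1,\ldots,v_m\}\subseteq K$ is an $n$-simplex with centroid at the origin.

Every $q_i$ lies on $\partial K$. Indeed, Lemma~\ref{lemma:center} puts the other $n$ vertices in $\inte K+c'$ for some $c'$. If $q_i$ were in $\inte K$, then all of $P$ would lie in $\inte K+\delta c'$ for small $\delta>0$.

By~\eqref{equation:identity}, the point $q_m=\frac{2}{n(n+1)}\sum_j(j-1)v_j$ is in the relative interior of the facet of $L$ opposite to $v_1$. A support hyperplane of $K$ at $q_m$ therefore contains this facet. By cyclic renumbering, every facet hyperplane of $L$ supports $K$, and so $K=L$.
\end{proof}

\subsection{Sharpness for smooth bodies}

It is noted in~\cite{abks} that the constant remains sharp for smooth bodies with smooth polars. By Theorem~\ref{theorem:equality}, for $n\ge2$ this has to be understood as a statement about the infimum. Here is a direct proof, which produces trajectories obeying~\eqref{equation:reflection}.

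Take $V$, $S$, $\sigma$, $q$ from the proof of Theorem~\ref{theorem:main}. Given $\varepsilon>0$, put $s=\varepsilon^{-1}\ln(n+1)$ and
\[
K=\Bigl\{x\in V:\ \sum_j e^{sx_j}\le(n+1)e^s\Bigr\}.
\]
Then $\sigma K=K$ and $S\subseteq K\subseteq(1+\varepsilon)S$. The defining function has positive definite Hessian, so $K$ and $K^\circ$ are smooth. In the norm of $K$, let $\lambda$ be the minimum of $\|\sigma x-x\|$ over $\partial K$, and let $x$ attain it. We have $\lambda>0$, because $\sigma$ fixes no nonzero vector of $V$.

The function $y\mapsto\|\sigma y-y\|-\lambda\|y\|$ is nonnegative and vanishes at $x$, so its differential at $x$ is zero. Since $\nu(\sigma y)\circ\sigma=\nu(y)$, this reads
\[
\nu(x-\sigma^{-1}x)-\nu(\sigma x-x)=\lambda\nu(x).
\]
The same holds at each of the minimizers $\sigma^ix$. Hence $(x,\sigma x,\ldots,\sigma^nx)$ is a closed billiard trajectory in $K$, and its length is
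\[
(n+1)\lambda\le(n+1)\frac{\|\sigma q-q\|}{\|q\|}\le(1+\varepsilon)\Bigl(2+\frac2n\Bigr).
\]

\end{document}
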